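\documentclass{article}
\usepackage[english]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MT}{\mathrm{MT}}
\renewcommand{\epsilon}{\varepsilon}

\title{Intrinsic Bottleneck Distance for Merge Trees\\ via a Countable Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two merge trees can be compared directly, by the interleaving distance $d_I$, or through their barcodes, by the bottleneck distance $d_B$. These distances differ, but Beers and Grindstaff proved that they assign the same length to every continuous path of merge trees, and hence induce the same intrinsic metric, as Gasparovic et al.\ had conjectured. We give a short proof of their theorem. The space of merge trees is a countable union of pieces on which $d_B=d_I$ for an elementary reason, and a pigeonhole argument shows that this alone forces path lengths to agree. The proof never needs to compare two trees of different combinatorial shapes.
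\end{abstract}

\section{Introduction}

A basic way to summarize a real-valued function is to follow the connected components of its sublevel sets as the level rises. The \emph{merge tree} records when components appear and which of them join together. The \emph{barcode} keeps only a lifetime for each component, so different merge trees can share a barcode \cite{Cur18}.

Each summary has a standard distance: the \emph{interleaving distance} $d_I$ for merge trees and the \emph{bottleneck distance} $d_B$ for barcodes. Taking barcodes makes $d_B$ a pseudometric on the space $\MT$ of merge trees. Morozov, Beketayev and Weber \cite{MBW13} showed that $d_B\le d_I$, and trees with a common barcode show that the inequality can be strict. One can also compare the \emph{intrinsic} distances $\widehat d_B$ and $\widehat d_I$, which are defined by lengths of paths. Gasparovic et al.\ \cite{GMO25} proved that $\widehat d_I=d_I$ and conjectured that $\widehat d_B=\widehat d_I$. Beers and Grindstaff \cite[Theorem 21 and Corollary 22]{BG25} proved the conjecture, and showed more precisely that the two lengths agree on every continuous path. Pineda Montoya et al.\ \cite{PGPR26} have since combined that equality with sharp bounds on the number of leaves needed along a geodesic.

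The proof in \cite{BG25} resembles the local approach that Carri\`ere and Oudot \cite{CO17} took to Reeb graphs. It shows that $d_B(T,T')=d_I(T,T')$ for every $T'$ near a fixed tree $T$. This is difficult because $T'$ may have any number of additional short branches, and branch points of $T$ may split in $T'$. Five lemmas are used to track these changes, after which an optimal interleaving is assembled case by case.

In Theorem \ref{thm:main} we reprove
\[
\widehat d_B=\widehat d_I=d_I\,,
\]
together with the equality of lengths for all continuous paths, without this local analysis. In place of neighborhoods we use countably many pieces, each consisting of trees with a single shape and nearly equal vertex heights. On such a piece both distances equal the largest displacement of a vertex (Section \ref{sec:pieces}). The pieces are not open, and a path may move among them in a complicated way. However, if its bottleneck length were too small, there would be uncountably many times at which the deficit reaches a new level. Two of these times would fall in one piece, which is impossible (Section \ref{sec:conjecture}).

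The proof uses two published results, Theorems \ref{thm:stability} and \ref{thm:intrinsic} below. Both are also inputs to the proof in \cite{BG25}. The local equality of \cite[Theorem 14]{BG25} is neither used nor recovered here.

\section{Background}

Our conventions are those of \cite{BG25}.

\subsection{Merge Trees}

\begin{definition}
A \emph{merge tree} $(T,f)$ consists of a finite rooted tree with a ray attached at the root, viewed as a topological space $T$, and a continuous \emph{height} $f:T\to\mathbb R$. The height increases strictly along each edge toward the root, and increases strictly to $\infty$ along the ray. An \emph{isomorphism} is a height-preserving homeomorphism.
\end{definition}

The \emph{ancestors} of $x\in T$ are the points of the upward path starting at $x$, including $x$ itself. The height maps this path homeomorphically onto $[f(x),\infty)$. We write $i^\epsilon(x)$ for the ancestor of $x$ at height $f(x)+\epsilon$.

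A \emph{leaf} is a point that is an ancestor of no other point, and a \emph{branch point} is a point at which at least two edges arrive from below. By a \emph{vertex} we mean a leaf or a branch point. The vertices form a finite combinatorial tree, rooted at the highest vertex, which we call the \emph{shape} of $T$. Since edges can be parametrized by height, the shape and the vertex heights determine $(T,f)$ up to isomorphism.

\begin{definition}
An \emph{$\epsilon$-interleaving} of $(T,f)$ and $(S,g)$ is a pair of continuous maps $\alpha:T\to S$ and $\beta:S\to T$ with
\[
g\circ\alpha=f+\epsilon,\qquad f\circ\beta=g+\epsilon,\qquad
\beta\circ\alpha=i^{2\epsilon},\qquad \alpha\circ\beta=i^{2\epsilon}.
\]
The \emph{interleaving distance} $d_I$ is the infimum of the $\epsilon\ge0$ for which such a pair exists.
\end{definition}

This is a metric on the set $\MT$ of isomorphism classes of merge trees \cite{MBW13,CCLL22}, and we give $\MT$ the topology it induces.

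\subsection{The Bottleneck Distance}\label{sec:bottleneck}

List the leaves of $(T,f)$ as $l_0,\dots,l_n$ in order of nondecreasing height. For $i\ge1$, let $b_i$ be the lowest ancestor of $l_i$ that is also an ancestor of an earlier leaf. The \emph{barcode} $B(T,f)$ given by the \emph{elder rule} is the multiset of \emph{bars}
\[
[f(l_0),\infty),\quad [f(l_1),f(b_1)),\quad\dots,\quad[f(l_n),f(b_n)).
\]
Each $b_i$ is a branch point strictly above $l_i$. Conversely, suppose $k\ge2$ edges arrive at $b$ from below, and take the earliest leaf under each of them. Then $b_i=b$ exactly when $l_i$ is one of these $k$ leaves other than the first. In particular:
\begin{equation}\label{eq:endpoints}
\text{bars have positive length, and their finite endpoints are exactly the vertex heights.}
\end{equation}

\begin{definition}
A \emph{partial matching} of two barcodes pairs some bars of one bijectively with some bars of the other. Its \emph{cost} is the maximum of the distances between corresponding endpoints of paired bars and the half-lengths of unpaired bars, where $|\infty-\infty|=0$. The \emph{bottleneck distance} $d_B$ between two merge trees is the least cost of a partial matching of their barcodes.
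\end{definition}

\begin{theorem}[{\cite[Theorem 3]{MBW13}}]\label{thm:stability}
The pseudometric $d_B$ satisfies $d_B\le d_I$ on $\MT$.
\end{theorem}

\subsection{Intrinsic Distances}

\begin{definition}
For a pseudometric $d$ on a set $X$, the \emph{length} of $\gamma:[a,b]\to X$ is
\[
L_d(\gamma)=\sup_{a=t_0\le\dots\le t_n=b}\ \sum_{j=1}^n d\big(\gamma(t_{j-1}),\gamma(t_j)\big)\in[0,\infty].
\]
If $X$ has a given topology, the \emph{intrinsic distance} $\widehat d(x,x')$ is the infimum of $L_d(\gamma)$ over continuous paths $\gamma:[0,1]\to X$ from $x$ to $x'$.
\end{definition}

By the triangle inequality, length is additive when a path is cut into subpaths. As in \cite{BG25}, both $\widehat d_I$ and $\widehat d_B$ are defined using paths that are continuous for $d_I$.

\begin{theorem}[{\cite[Corollary 4.4]{GMO25}}]\label{thm:intrinsic}
The interleaving distance on $\MT$ is intrinsic: $\widehat d_I=d_I$.
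\end{theorem}

\section{A Piecewise Equality}\label{sec:pieces}

This section contains the only argument about trees that the main theorem requires. Working at a scale below the gaps between vertex heights is an idea taken from \cite{CO17,BG25}. The upper bound in the proof is a special case of \cite[Theorem 2]{MBW13}, which we verify directly.

\begin{proposition}\label{prop:pieces}
The space $\MT$ is a union of countably many subsets on each of which $d_B=d_I$.
\end{proposition}

\begin{proof}
For each merge tree $(T,f)$, choose a positive integer $N$ such that distinct vertex heights differ by at least $2/N$. The \emph{code} of $(T,f)$ consists of $N$ and the shape of $T$, with each vertex $v$ labeled by the integer $\lfloor Nf(v)\rfloor$. Up to isomorphism of labeled shapes there are countably many codes. It therefore suffices to show that $d_B=d_I$ for two trees with the same code.

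Identifying their labeled shapes, we may present two such trees as $(T,f)$ and $(T,g)$ on one space $T$, with $f$ and $g$ affine on every edge and $f-g$ constant on the ray above the highest vertex. Put
\[
m=\max_{v\text{ a vertex}}|f(v)-g(v)|.
\]
Then $|f-g|\le m$ on all of $T$, and $m<1/N$ because the labels agree. By Theorem \ref{thm:stability}, it is enough to prove $d_I\le m\le d_B$.

\emph{Upper bound.} Let $\alpha(x)$ be the ancestor of $x$ with $g$-value $f(x)+m$, and let $\beta(x)$ be the ancestor of $x$ with $f$-value $g(x)+m$. These exist since $|f-g|\le m$. The upward paths $R$ from the leaves form a finite closed cover of $T$, and $\alpha=(g|_R)^{-1}\circ(f+m)$ on each of them. So $\alpha$ is continuous. The point $\beta(\alpha(x))$ is the ancestor of $x$ with $f$-value $f(x)+2m$. The symmetric statements hold as well, so $(\alpha,\beta)$ is an $m$-interleaving and $d_I\le m$.

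\emph{Lower bound.} For any vertices $v$ and $w$,
\begin{equation}\label{eq:nearest}
|f(v)-g(w)|\ge|f(v)-g(v)|.
\end{equation}
This is trivial if $g(w)=g(v)$, and otherwise the left side is at least $2/N-m>m$. Choose $v$ with $|f(v)-g(v)|=m$. By \eqref{eq:endpoints}, some bar of $B(T,f)$ has $f(v)$ as an endpoint, and its length is at least $2/N$. A matching that leaves this bar unpaired costs at least $1/N>m$. A matching that pairs it must compare $f(v)$ with $\infty$ or with some vertex height $g(w)$, and so costs at least $m$ by \eqref{eq:nearest}. Hence $d_B\ge m$.
\end{proof}

\section{Proving the Conjecture}\label{sec:conjecture}

We can now obtain the theorem of Beers and Grindstaff.

\begin{theorem}\label{thm:main}
Every continuous path $\gamma:[0,1]\to\MT$ satisfies $L_{d_B}(\gamma)=L_{d_I}(\gamma)$. Consequently $\widehat d_B=\widehat d_I=d_I$ on $\MT$.
\end{theorem}

The step from pieces to paths is a general fact about pseudometrics, in which the pieces may be arbitrary sets. Its proof adapts the classical last-crossing argument behind Zygmund's monotonicity criterion \cite[Chapter VI, \S7]{Sak37}.

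\begin{lemma}\label{lem:countable}
Let $d$ and $\rho$ be pseudometrics on $X=\bigcup_{k\in\mathbb N}X_k$, and suppose that $d(x,x')\le\rho(x,x')$ whenever $x$ and $x'$ lie in a common $X_k$. Then $L_d(\gamma)\le L_\rho(\gamma)$ for every path $\gamma:[0,1]\to X$ that is continuous for $d$.
\end{lemma}

\begin{proof}
We may assume $L_\rho(\gamma)<\infty$. It suffices to prove $d(\gamma(0),\gamma(1))\le L_\rho(\gamma)$, since this bound can then be applied to each subpath of a partition and summed. Define
\[
h(t)=d\big(\gamma(0),\gamma(t)\big),\qquad \ell(t)=L_\rho\big(\gamma|_{[0,t]}\big),\qquad u=h-\ell.
\]
Then $h$ is continuous, $\ell$ is nondecreasing, and $u(0)=0$. Suppose for contradiction that $u(1)>0$. For $0<y<u(1)$, let
\[
t_y=\sup\{t\in[0,1]:u(t)\le y\}.
\]

We claim that $u(t_y)=y$. Every $t$ in this set satisfies $h(t)\le y+\ell(t)\le y+\ell(t_y)$. By continuity of $h$ we get $u(t_y)\le y$, and in particular $t_y<1$. Every $t>t_y$ satisfies $h(t)>y+\ell(t)\ge y+\ell(t_y)$. Letting $t$ decrease to $t_y$ gives $u(t_y)\ge y$, which proves the claim.

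There are uncountably many levels $y$ and only countably many sets $X_k$. So there are levels $y<z$ for which $\gamma(t_y)$ and $\gamma(t_z)$ lie in a common $X_k$. Since $t_y\le t_z$,
\[
h(t_z)-h(t_y)\le d\big(\gamma(t_y),\gamma(t_z)\big)\le\rho\big(\gamma(t_y),\gamma(t_z)\big)\le\ell(t_z)-\ell(t_y).
\]
Thus $z=u(t_z)\le u(t_y)=y$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:pieces}, Lemma \ref{lem:countable} applies with $d=d_I$ and $\rho=d_B$, giving $L_{d_I}(\gamma)\le L_{d_B}(\gamma)$. Theorem \ref{thm:stability} gives the reverse inequality. Taking infima over paths yields $\widehat d_B=\widehat d_I$, and this equals $d_I$ by Theorem \ref{thm:intrinsic}.
\end{proof}

\section{Discussion}

\subsection{Geodesics and restricted paths}

Theorem \ref{thm:main} holds path by path, with no assumption of finite length and no bound on the number of leaves. The consequences drawn from \cite[Corollary 22]{BG25} are therefore retained. The two distances have the same length-minimizing paths, including those constructed in \cite[Theorem 23]{BG25} and \cite[Theorem B]{PGPR26}. They also induce the same intrinsic distance on any subspace of $\MT$, such as the trees with at most $n$ leaves.

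\subsection{Presentation distances}

Beers and Grindstaff close by suggesting that their theorem has an $\ell^p$ analogue. The same pieces give one, as we now show. Nothing above depends on this subsection.

Fix $1\le p<\infty$. The \emph{$p$-Wasserstein distance} $d_W^p$ is defined like $d_B$, but the cost of a matching is the $\ell^p$-norm of the list of all endpoint displacements. Here both endpoints of an unpaired bar are displaced to its midpoint. The \emph{$p$-presentation distance} $d_I^p$ of Cardona et al.\ is a metric on $\MT$, of which we need only two properties \cite[Theorem 1.2]{CCLL22}.
\begin{enumerate}
\item[(a)] $d_W^p\le d_I^p$.
\item[(b)] Let $F$ and $G$ be real functions on the nodes and edges of a finite connected graph, each at least as large on an edge as on its ends. Then the merge trees of their sublevel filtrations are at $d_I^p$-distance at most $\|F-G\|_p$.
\end{enumerate}

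\begin{proposition}
Every $d_I^p$-continuous path in $\MT$ has the same length for $d_W^p$ and for $d_I^p$. Hence these distances induce the same intrinsic metric on $(\MT,d_I^p)$.
\end{proposition}

\begin{proof}
By (a) and Lemma \ref{lem:countable}, it suffices to show $d_I^p\le d_W^p$ for two trees $(T,f)$ and $(T,g)$ with the same code. Set $\mu(v)=1$ if $v$ is a leaf, and $\mu(v)=k-1$ if $v$ is a branch point with $k$ edges arriving from below. Let
\[
m_p=\Big(\sum_v\mu(v)\,|f(v)-g(v)|^p\Big)^{1/p}.
\]
By Section \ref{sec:bottleneck}, each vertex $v$ contributes $\mu(v)$ endpoints with value $f(v)$ to $B(T,f)$. Any matching displaces each of them by at least $|f(v)-g(v)|$. For paired bars this is \eqref{eq:nearest}, and for unpaired bars the displacement is at least $1/N$. Thus $d_W^p\ge m_p$.

Next form a graph whose nodes are the leaves of $T$. For each branch point $b$, choose one leaf under each edge arriving at $b$ from below, and link the chosen leaves by a path of $\mu(b)$ new edges. Let $F$ equal $f(l)$ on the node $l$ and $f(b)$ on the edges added for $b$. By induction upward through the branch points, two nodes are connected in $\{F\le t\}$ exactly when they have a common ancestor in $T$ of height at most $t$. So the merge tree of $F$ is $(T,f)$. Defining $G$ from $g$ in the same way, (b) gives $d_I^p\le\|F-G\|_p=m_p\le d_W^p$.
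\end{proof}

\end{document}
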